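\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Rigidity for Large Spherical Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete Riemannian $d$-manifold with $\sec\geq 1$ and spherical rank at least $d-2>0$ is shown to be covered by the unit sphere or by complex projective space with the Fubini--Study metric. Schmidt, Shankar, and Spatzier conjectured this and proved it in odd dimensions and under additional hypotheses in even dimensions. The proof given here is elementary and covers all cases. It reduces the problem to an explicitly solvable differential equation along geodesics.
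\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete, connected Riemannian $d$-manifold with $\sec\geq 1$. It has \emph{spherical rank at least $k$} if every unit speed geodesic $\gamma:\R\to M$ carries $k$ linearly independent parallel fields $V$, normal to $\gamma$, with $\sec(\dot\gamma,V)\equiv 1$. The unit sphere has rank $d-1$. The space $\CP^{d/2}$, which will always carry the Fubini--Study metric with $1\leq\sec\leq 4$, has rank $d-2$.

Rank rigidity is well understood under upper curvature bounds, by work of Ballmann and Burns--Spatzier for $\sec\leq 0$ \cite{ba,busp}, Hamenst\"adt for $\sec\leq -1$ \cite{ha}, and Shankar--Spatzier--Wilking for $\sec\leq 1$ \cite{ssw}. The case of $\sec\geq 1$ and rank at least $d-2$ was taken up by Schmidt, Shankar, and Spatzier \cite{sss}, who conjectured that the two examples above are the only local models. They confirmed this when $d$ is odd, when $M$ is a sphere of dimension other than six, when $M$ satisfies the Raki\'c duality principle, and when $M$ is K\"ahlerian. For general even $d$ they obtained dynamical and topological restrictions. Later, Lin \cite{lin} removed the curvature bound in dimension three, and the K\"ahlerian case was generalized in \cite{sss2}.

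This paper gives one short argument that proves all the main results of \cite{sss}, together with the conjecture itself. The first theorem is \cite[Theorem A]{sss}. The second, to my knowledge, is new.

\begin{mainthm}\label{thm:A}
Let $d\geq 3$ be odd. If $M^d$ has $\sec\geq 1$ and spherical rank at least $d-2$, then $\sec\equiv 1$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $d\geq 4$ be even. If $M^d$ has $\sec\geq 1$ and spherical rank at least $d-2$, then either $\sec\equiv 1$ or the universal cover of $M$ is isometric to $\CP^{d/2}$.
\end{mainthm}

The other main results of \cite{sss} are contained in the following corollary.

\begin{maincor}\label{cor:C}
Suppose that $M^d$ has $\sec\geq 1$ and spherical rank at least $d-2>0$.
\begin{enumerate}
\item $M$ is locally symmetric.
\item If $\sec\not\equiv 1$, then every tangent vector lies in a plane of curvature $4$, and $\pi$ is a period of the geodesic flow. If $M$ is also simply connected, then it is isometric to $\CP^{d/2}$; in particular it has a complex structure, and its geodesics are simple and closed of length $\pi$.
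\item If $M$ is K\"ahlerian, then it is isometric to $\CP^{d/2}$.
\item If $M$ is homeomorphic to $S^d$, then $\sec\equiv 1$.
\end{enumerate}
\end{maincor}

Items (1)--(4) give, respectively, Theorem C of \cite{sss} without the duality principle, Theorem B without the bound $\sec<9$, Theorem D, and Corollary F without the exception $d=6$.

The proof runs as follows. Section \ref{sec:prelim} shows that wherever the curvature is not identically one, there is a skew-symmetric endomorphism $A$ with $\sec(x,y)=1+3\ip{Ax}{y}^2$ for orthonormal $x,y$. In Section \ref{sec:A}, the rank assumption and the second Bianchi identity express $\nabla A$ through a single $1$-form $\alpha$, and the Ricci identity gives a Riccati equation for $\alpha$ along geodesics. In a direction lying in $\ker A$, its solution would blow up in finite time. So $A$ is invertible, which proves Theorem \ref{thm:A}. In Section \ref{sec:B} the same equation is solved along the geodesics leaving a maximum point of $\det A$. Unless $A$ is orthogonal there, a circle of these geodesics refocuses at time $\pi/2$, and their velocities turn too slowly to close up. Thus $A$ is orthogonal at the maximum, and it follows that $A$ is a K\"ahler structure of constant holomorphic curvature.

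No result of \cite{sss} or \cite{sss2} is used. The argument needs no analysis of totally geodesic distributions, conjugate loci, or adapted frames, and it makes no appeal to the theorems of Hangan--Lutz, Bott--Samelson, Toponogov, or Chi.

Several ingredients have antecedents. The endomorphism $A$ appears up to scale in \cite{sss}. The normal form in Lemma \ref{lem:form} is due to \cite{sss2}, where it is deduced from the Hangan--Lutz theorem \cite{halu}; it is reproved below by dividing polynomials. In dimension three, Lin \cite{lin} also turns the rank assumption into polynomial identities and then integrates along special geodesics. Riccati equations along nullity directions are a classical tool \cite{fe}. Tricerri and Vanhecke \cite{tv} applied the second Bianchi identity to curvature tensors of a similar form, with $A$ a multiple of an almost Hermitian structure. Equations of the type \eqref{eq:alpha} and \eqref{eq:nabla} occur in Eastwood and Slov\'ak's theory of conformally Fedosov manifolds \cite{es}, and the differential equation in \eqref{eq:ode} is that of Ermakov and Pinney \cite{pi}.

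\section{Notation and Preliminaries}\label{sec:prelim}

From now on $M$ is complete and connected, with $d\geq 3$, $\sec\geq 1$, and spherical rank at least $d-2$. By the Bonnet--Myers theorem, $M$ is compact. Geodesics have unit speed, $\gamma_v$ is the geodesic with initial velocity $v\in S_pM$, and a prime on a field along a geodesic denotes its covariant derivative. The curvature convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

Two standard facts about curvature are used: an algebraic curvature tensor is determined by its sectional curvatures; and a complete, simply connected K\"ahler manifold of constant holomorphic sectional curvature $4$ is isometric to $\CP^{d/2}$ \cite[Chapter IX, \S 7]{kn}.

\subsection{Jacobi operators.}
Subtract from $R$ the curvature tensor of the unit sphere, and set
\[
T(x,y)z=R(x,y)z-\ip yz x+\ip xz y,\qquad T(x,y,z,w)=\ip{T(x,y)z}{w}.
\]
The subtracted tensor is parallel, so $T$ satisfies both Bianchi identities. Let $\mathcal O$ be the open set of points at which $T\neq 0$. Write
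\[
K_xy=T(y,x)x,\qquad k(x,y)=\ip{K_xy}{y}=k(y,x).
\]
The operator $K_x$ is symmetric and $K_xx=0$. It is positive semidefinite because $\sec\geq 1$. Hence each of the $d-2$ parallel fields $V$ supplied by the rank assumption satisfies $K_{\dot\gamma}V=0$. So every $K_x$ has rank at most one, and therefore
\begin{equation}\label{eq:rankone}
\ip{K_xy}{z}^2=k(x,y)\,k(x,z)\qquad\text{for all } x,y,z.
\end{equation}

\subsection{The curvature tensor.}

\begin{lemma}\label{lem:divide}
Let $Q$ be a scalar or vector valued quadratic form that vanishes on the kernel of a linear form $\ell\neq 0$. Then $Q(x)=\ell(x)L(x)$ with $L$ linear. If $Q$ and $\ell$ depend smoothly on a parameter, then so does $L$.
\end{lemma}

\begin{proof}
Choose linear coordinates, locally smooth in the parameter, with $x_1=\ell$. Every monomial of $Q$ then contains $x_1$.
\end{proof}

\begin{lemma}\label{lem:form}
Near each point of $\mathcal O$ there is a smooth field $A\neq 0$ of skew-symmetric endomorphisms such that the $2$-form $\omega(x,y)=\ip{Ax}{y}$ satisfies $k(x,y)=3\omega(x,y)^2$. At each point $A$ is unique up to sign. Moreover, $K_xy=3\omega(x,y)Ax$ and
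\begin{equation}\label{eq:R}
R(x,y)z=\ip yz x-\ip xz y+\omega(y,z)Ax-\omega(x,z)Ay-2\omega(x,y)Az.
\end{equation}
\end{lemma}

\begin{proof}
Choose local vector fields $x_0,y_0$ with $k(x_0,y_0)>0$, and define a nonzero linear form by $\ell(x)=\ip{K_{y_0}x_0}{x}/\sqrt{k(x_0,y_0)}$. Two applications of \eqref{eq:rankone} give
\[
k(x,y_0)=\ell(x)^2,\qquad \ip{K_xy_0}{y}^2=\ell(x)^2\,k(x,y).
\]
Thus the quadratic map $x\mapsto K_xy_0$ vanishes on $\ker\ell$. By Lemma \ref{lem:divide}, $K_xy_0=\sqrt3\,\ell(x)Ax$ for a smooth field $A$ of linear maps. Cancelling $\ell(x)^2$ gives $k(x,y)=3\ip{Ax}{y}^2$, and $k(x,x)=0$ shows that $A$ is skew-symmetric. A real polynomial is determined up to sign by its square, which gives uniqueness.

The formula for $K_x$ follows by polarizing in $y$. Finally, the two sides of \eqref{eq:R} are algebraic curvature tensors with the same sectional curvatures.
\end{proof}

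The two choices $\pm A$ form a double cover of $\mathcal O$, and along a curve in $\mathcal O$ the sign is always chosen continuously. In an orthonormal basis, $3\|A\|^2=\sum_{i,j}k(e_i,e_j)$. So $\|A\|$, extended by zero outside $\mathcal O$, is a continuous function on $M$.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

The results of this section hold for all $d\geq 3$.

\subsection{The structure equations.}

\begin{lemma}\label{lem:alpha}
There is a smooth $1$-form $\alpha$ on $\mathcal O$ such that, for all $x$,
\begin{equation}\label{eq:alpha}
(\nabla_xA)x=2\alpha(x)Ax.
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be a unit vector with $Ax\neq 0$. Along $\gamma_x$, the velocity and the $d-2$ fields supplied by the rank assumption span a parallel field of hyperplanes contained in $\ker K_{\dot\gamma_x}=(A\dot\gamma_x)^\perp$. So $A\dot\gamma_x$ has parallel direction for small times, and $(\nabla_xA)x$ is a multiple of $Ax$.

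Choose a local vector field $y_0$ with $\ell:=\omega(\cdot,y_0)\neq 0$. By the preceding paragraph, the quadratic form $x\mapsto\ip{(\nabla_xA)x}{y_0}$ vanishes on $\ker\ell\setminus\ker A$. This set is dense in $\ker\ell$, since a nonzero skew-symmetric map has rank at least two. By Lemma \ref{lem:divide}, the quadratic form equals $2\alpha(x)\ell(x)$ for a smooth $1$-form $\alpha$. Hence \eqref{eq:alpha} holds when $\ell(x)\neq 0$, and by continuity for all $x$. Equation \eqref{eq:alpha} determines $\alpha$ and is unchanged when $A$ is replaced by $-A$, so $\alpha$ is defined on all of $\mathcal O$.
\end{proof}

\begin{lemma}\label{lem:nabla}
On $\mathcal O$,
\begin{equation}\label{eq:nabla}
(\nabla_z\omega)(x,y)=\alpha(z)\omega(x,y)+\alpha(x)\omega(z,y)+\alpha(y)\omega(x,z).
\end{equation}
\end{lemma}

\begin{proof}
The second Bianchi identity gives
\[
(\nabla_zT)(x,y,y,x)=(\nabla_xT)(z,y,y,x)+(\nabla_yT)(x,z,y,x).
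\]
The three components of $T$ that are differentiated here equal
\[
3\omega(x,y)^2,\qquad 3\omega(z,y)\omega(x,y),\qquad 3\omega(x,z)\omega(x,y).
\]
By \eqref{eq:alpha}, $(\nabla_x\omega)(x,y)=2\alpha(x)\omega(x,y)$ and $(\nabla_y\omega)(x,y)=2\alpha(y)\omega(x,y)$. After the product rule is applied, every term therefore contains the nonzero polynomial $3\omega(x,y)$. Cancelling it leaves
\[
2(\nabla_z\omega)(x,y)=(\nabla_x\omega)(z,y)+(\nabla_y\omega)(x,z)+2\alpha(x)\omega(z,y)+2\alpha(y)\omega(x,z).
\]
Polarizing the two consequences of \eqref{eq:alpha} just used gives
\begin{align*}
(\nabla_x\omega)(z,y)+(\nabla_z\omega)(x,y)&=2\alpha(x)\omega(z,y)+2\alpha(z)\omega(x,y),\\
(\nabla_y\omega)(x,z)+(\nabla_z\omega)(x,y)&=2\alpha(y)\omega(x,z)+2\alpha(z)\omega(x,y).
\end{align*}
Add the last three equations and divide by four.
\end{proof}

\begin{lemma}\label{lem:riccati}
Let $p\in\mathcal O$ and $x\in S_pM$. If $Ax=0$, or if $A_p$ is invertible, then
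\begin{equation}\label{eq:riccati}
(\nabla_x\alpha)(x)=\alpha(x)^2+1-|Ax|^2.
\end{equation}
\end{lemma}

\begin{proof}
There are vectors $y,z\in\{x,Ax\}^\perp$ with $\omega(z,y)\neq 0$. If $Ax=0$, choose them in the image of $A$. If $A$ is invertible, then the restriction of $\omega$ to the hyperplane $(Ax)^\perp$ has kernel $\R x$, so $\omega$ is nondegenerate on the nonzero space $\{x,Ax\}^\perp$.

At $p$ we have $\omega(x,y)=\omega(x,z)=0$, and so by \eqref{eq:nabla}
\[
(\nabla_x\omega)(x,y)=(\nabla_x\omega)(x,z)=0,\qquad (\nabla_z\omega)(x,y)=(\nabla_x\omega)(z,y)=\alpha(x)\omega(z,y).
\]
Extend $x,y,z$ to vector fields with vanishing covariant derivatives at $p$. Differentiating \eqref{eq:nabla} in the direction $x$, and \eqref{eq:alpha} in the direction $z$, gives at $p$
\[
(\nabla^2_{x,z}\omega)(x,y)=\big[(\nabla_x\alpha)(x)+\alpha(x)^2\big]\omega(z,y),\qquad
(\nabla^2_{z,x}\omega)(x,y)=2\alpha(x)^2\omega(z,y).
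\]
By \eqref{eq:R}, $R(x,z)x=-z$ and $R(x,z)y=\ip zy x+\omega(z,y)Ax$. The Ricci identity says that the first of the two second derivatives minus the second equals
\[
-\omega(R(x,z)x,y)-\omega(x,R(x,z)y)=\big(1-|Ax|^2\big)\omega(z,y).
\]
Divide by $\omega(z,y)$.
\end{proof}

\subsection{Nondegeneracy and Proof of Theorem \ref{thm:A}.}

\begin{proposition}\label{prop:invertible}
The endomorphism $A$ is invertible at every point of $\mathcal O$.
\end{proposition}

\begin{proof}
Suppose that $Av=0$ for some $p\in\mathcal O$ and $v\in S_pM$. Let $\gamma=\gamma_v$, let $[0,\tau)$ be the maximal interval on which $\gamma$ stays in $\mathcal O$, and put $a=\alpha(\dot\gamma)$. By \eqref{eq:alpha}, $(A\dot\gamma)'=2aA\dot\gamma$, so $A\dot\gamma\equiv 0$. Equations \eqref{eq:riccati} and \eqref{eq:nabla} then reduce to
\[
a'=1+a^2,\qquad A'=aA.
\]
Thus $a=\tan(t+t_0)$ for some $|t_0|<\pi/2$. In particular $\tau$ is finite, and $\gamma(\tau)\notin\mathcal O$. But on $[0,\tau)$
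\[
\|A_{\gamma(t)}\|=\frac{\cos t_0}{\cos(t+t_0)}\,\|A_p\|\geq\cos t_0\,\|A_p\|>0,
\]
which contradicts the continuity of $\|A\|$ at $\gamma(\tau)$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:A}}:
In odd dimensions no skew-symmetric map is invertible. By Proposition \ref{prop:invertible}, $\mathcal O$ is empty.\hfill$\Box$

\section{Proofs of Theorem \ref{thm:B} and Corollary \ref{cor:C}}\label{sec:B}

The hypotheses of Theorem \ref{thm:B} pass to the universal cover. For its proof, assume therefore that $d$ is even, that $M$ is simply connected, and that $\mathcal O\neq\emptyset$.

\subsection{Geodesics from a maximum of $\det A$.}
The function $\det A$ is independent of the sign of $A$, and it is positive on $\mathcal O$ by Proposition \ref{prop:invertible}. Extended by zero, it is continuous on $M$. Fix a point $p$ where it attains its maximum, and define on $\mathcal O$
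\[
u=\left(\frac{\det A_p}{\det A}\right)^{1/(d+2)}.
\]
Then $u\geq 1$ and $u(p)=1$.

\begin{lemma}\label{lem:u}
The form $\alpha$ equals $-\dd u/u$. Along any geodesic $\gamma$ in $\mathcal O$, the field $u^2A\dot\gamma$ is parallel and $u''+u=|A\dot\gamma|^2u$.
\end{lemma}

\begin{proof}
Let $\xi$ be the vector field dual to $\alpha$. By \eqref{eq:nabla},
\[
A^{-1}(\nabla_zA)x=\alpha(z)x+\alpha(x)z+\ip{Ax}{z}A^{-1}\xi.
\]
As functions of $x$, the three terms have traces $d\cdot\alpha(z)$, $\alpha(z)$, and $\alpha(z)$. Hence
\[
z(\log\det A)=\tr(A^{-1}\nabla_zA)=(d+2)\alpha(z),
\]
which is the first assertion. Substituting $\alpha(\dot\gamma)=-u'/u$ into \eqref{eq:alpha} and \eqref{eq:riccati} gives the other two.
\end{proof}

\begin{lemma}\label{lem:solve}
The set $\mathcal O$ is all of $M$. If $v\in S_pM$ and $b=|Av|$, then $b\geq 1$, and along $\gamma_v$
\begin{equation}\label{eq:solution}
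u(t)=\sqrt{\cos^2t+b^2\sin^2t}.
\end{equation}
\end{lemma}

\begin{proof}
As long as $\gamma_v$ stays in $\mathcal O$, Lemma \ref{lem:u} gives $|A\dot\gamma_v|=b/u^2$. Since $p$ is a minimum point of $u$,
\begin{equation}\label{eq:ode}
u''+u=b^2u^{-3},\qquad u(0)=1,\qquad u'(0)=0.
\end{equation}
Direct substitution shows that \eqref{eq:solution} is the solution. It is bounded, so $\det A$ stays bounded away from zero, and $\gamma_v$ never leaves $\mathcal O$. Every point of $M$ lies on some $\gamma_v$, so $\mathcal O=M$. Finally, $b=u(\pi/2)\geq 1$.
\end{proof}

Since $M=\mathcal O$ is simply connected, the sign of $A$ can now be chosen globally.

\begin{proposition}\label{prop:orthogonal}
Every $v\in S_pM$ satisfies $|Av|=1$.
\end{proposition}

\begin{proof}
Let $b$ be the maximum of $|Av|$ on $S_pM$. By Lemma \ref{lem:solve}, it suffices to rule out $b>1$. Assume that $b>1$, and choose an $A_p$-invariant plane on which $A_p^2=-b^2\Id$. Parametrize its unit circle by a $2\pi$-periodic curve $v(s)$ with $\frac{\dd v}{\dd s}=Av/b$, and let $\gamma_s=\gamma_{v(s)}$.

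Along every $\gamma_s$, the function $u$ is given by \eqref{eq:solution} with the same value of $b$. By Lemma \ref{lem:u},
\[
W_s=u^2A\dot\gamma_s/b
\]
is a parallel unit field, and $W_s(0)=\frac{\dd v}{\dd s}$. By Lemma \ref{lem:form},
\[
R(W_s,\dot\gamma_s)\dot\gamma_s=(1+3b^2u^{-4})W_s.
\]
Differentiating \eqref{eq:ode} shows that the function
\[
f(t)=\frac{u'(t)}{b^2-1}=\frac{\sin t\cos t}{u(t)}
\]
satisfies $f''+(1+3b^2u^{-4})f=0$. So $fW_s$ is a Jacobi field. As $f(0)=0$ and $f'(0)=1$, it is the variation field of the family:
\[
\partial_s\gamma_s(t)=f(t)W_s(t).
\]

Now $f(\pi/2)=0$, so $q=\gamma_s(\pi/2)$ does not depend on $s$. The velocities $c(s)=\dot\gamma_s(\pi/2)$ thus form a $2\pi$-periodic curve in $S_qM$. Using $\frac{D}{\dd s}\partial_t=\frac{D}{\dd t}\partial_s$, $f'(\pi/2)=-1/b$, and $u(\pi/2)=b$, we find
\[
\frac{\dd c}{\dd s}=-\frac1b\,W_s(\pi/2)=-A_qc.
\]
Hence $c(s)=e^{-sA_q}c(0)$ and $|A_qc(0)|=1/b<1$.

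On the other hand, $A_q$ is skew-symmetric and invertible. So $T_qM$ is an orthogonal sum of planes that $e^{-sA_q}$ rotates with angular speeds $\mu_j>0$. Since $c(2\pi)=c(0)$, the speed $\mu_j$ is an integer whenever $c(0)$ has a nonzero component in the $j$-th plane. Therefore $|A_qc(0)|\geq|c(0)|=1$, a contradiction.
\end{proof}

\subsection{Conclusion of the proofs.}\hfill

\medskip

\noindent\textit{Proof of Theorem \ref{thm:B}}:
By Proposition \ref{prop:orthogonal} and \eqref{eq:solution}, $u\equiv 1$ along every geodesic from $p$, and hence on $M$. So $\alpha=0$, and $A$ is parallel by \eqref{eq:nabla}. It is skew-symmetric and orthogonal at $p$, so $A^2=-\Id$ everywhere. Thus $A$ is a K\"ahler structure. By Lemma \ref{lem:form}, its holomorphic sectional curvatures are $1+3\omega(v,Av)^2=4$. As $M$ is complete and simply connected, it is isometric to $\CP^{d/2}$.\hfill$\Box$

\medskip

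\noindent\textit{Proof of Corollary \ref{cor:C}}:
By Theorems \ref{thm:A} and \ref{thm:B}, the universal cover of $M$ is the unit sphere or $\CP^{d/2}$ with $d\geq 4$. This gives (1), and (2) lists standard properties of $\CP^{d/2}$ and its quotients. If $M$ is K\"ahlerian, then it is orientable and even dimensional, and so simply connected by Synge's theorem. Its K\"ahler class is nonzero, so $M$ is not a sphere, which proves (3). Item (4) holds because $S^d$ is simply connected and has $H^2(S^d;\R)=0$, unlike $\CP^{d/2}$.\hfill$\Box$

\begin{remark}
Some global argument, such as Proposition \ref{prop:orthogonal}, is unavoidable. Let a circle act on the unit sphere $S^{d+1}\subset\mathbb C^{d/2+1}$ with positive weights that are not all equal, and let $L$ be its skew-symmetric generator. Along a horizontal great circle $\cos(t)x+\sin(t)v$, the constant vectors orthogonal to $x,v,Lx,Lv$ are horizontal and parallel. By O'Neill's formula, the regular part of the quotient has $\sec\geq 1$, and these vectors project to $d-2$ parallel fields making curvature one with the projected geodesic. The remaining eigenvalue of the Jacobi operator is $1+3|Lx\wedge Lv|^2/|\cos(t)Lx+\sin(t)Lv|^4$, which is not constant in general. These weighted projective spaces therefore satisfy the hypotheses locally without being locally symmetric. They fail to be manifolds at their orbifold points.
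\end{remark}

\end{document}
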